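\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\title{Testing noisy nonlinear functions for sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm sees random pairs $(x,y)$ with $x\in\R^n$ and $y=f(x)+\mathrm{noise}$. It must decide whether $f$ depends on at most $k$ coordinates or is $\eps$-far from every such function. Chen, De and Servedio showed that a number of samples independent of $n$ suffices if $f$ is linear, the coordinates of $x$ are i.i.d.\ from a known non-Gaussian law, and the noise law is known. They asked what happens beyond linear functions.

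We show that dimension-free testing survives when all of these assumptions are relaxed at once. The point $x\in[-1,1]^n$ may come from an unknown dependent distribution, such as a bounded-degree Markov random field with conditional densities bounded above and below. The function may be $\phi(w\cdot x)$ for an unknown bi-Lipschitz $\phi$, or any function whose $i$-th partial derivative stays within a constant factor of $w_i$. The noise may depend on $x$, and its density need only be known up to a constant factor. For fixed $\eps$, $2^{O(k)}$ samples still suffice.

This is optimal: with an unknown transfer function, Gaussian noise and uniform $x$, the sample complexity is $\min\{2^{\Theta(k)},\Theta(k\log n)\}$. We also determine exactly which subgaussian log-concave coordinate laws allow dimension-free testing with an unknown transfer function. For a known logistic or probit transfer function, we show that every centered non-Gaussian law with finite moments does. The main tool is a quantity which, unlike the cumulants, stays approximately additive under nonlinear maps.
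\end{abstract}

\section{Introduction}

Let $x$ be uniform on $[-1,1]^n$ and let $y=w\cdot x+\eta$, where $\eta\sim N(0,1)$ and $w$ is an unknown unit vector. If $w$ is $k$-sparse, it takes about $k\log(n/k)$ labeled examples to find it. Chen, De and Servedio \cite{CDS20} discovered that \emph{deciding} whether $w$ is $k$-sparse or far from $k$-sparse takes a number of examples that does not depend on $n$. Their tester uses only the labels. When the coordinates of $x$ are independent copies of a random variable $X$, the cumulants of $y$ satisfy
\begin{equation}\label{eq:cum}
\kappa_\ell(y)=\kappa_\ell(\eta)+\kappa_\ell(X)\sum_i w_i^\ell ,
\end{equation}
and the power sums of $w$ reveal its sparsity.

Now perturb the problem. Pass $w\cdot x$ through a transfer function that is known only to have slopes between $1/2$ and $2$. Let neighboring coordinates be correlated by unknown amounts. Let the noise density be off by a factor of two, in a way that depends on $x$. Each of these changes destroys \eqref{eq:cum}. The lower bounds of \cite{CDS20} for non-identical coordinates and for unknown noise suggest that nothing can replace it, and that paper leaves open even the case of a known transfer function such as the logistic or probit function. Is dimension-free testing an algebraic accident of the linear i.i.d.\ model?

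Our main result shows that it is not. All three changes can be made together, and for fixed $\eps$ one can still distinguish $k$-sparse from $\eps$-far from $k$-sparse with $2^{O(k)}$ samples. The tester computes a single statistic of the labels.

\subsection{Motivation: testing versus learning from random examples}

A basic question of property testing is when testing is cheaper than learning \cite{GGR98}. With queries, one can test whether a Boolean function is a $k$-junta, meaning that it depends on at most $k$ coordinates, at a cost independent of $n$ \cite{Bla09}. With random examples this advantage disappears: testing Boolean juntas is exactly as expensive as finding the relevant variables \cite{BHK25}.

The results of \cite{CDS20} for real-valued linear functions, and of Bao, De, Nadimpalli, Servedio and White \cite{BDNSW25} for polynomials, are exceptions. Both assume an algebraic form for $f$, i.i.d.\ coordinates, and a specified noise law. It is not clear in advance that anything remains in a nonparametric model. The law of the label is a single distribution on the line, and an unknown transfer function has infinitely many degrees of freedom with which to reshape it.

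\subsection{The problem we consider}

The algorithm receives independent pairs $(x,y)$ with $x\sim\D$ and $y=f(x)+\eta$. We describe $f$, $\D$ and $\eta$ in turn.

\begin{definition}[Functions]\label{def:quasi}
Let $L\ge1$. A function $f$ is \emph{$L$-quasilinear with weight vector $w$} if, whenever $x$ and $x'$ differ only in coordinate $i$,
\[
f(x)-f(x')=\lambda\, w_i\,(x_i-x_i')\qquad\text{for some }\lambda=\lambda(x,x')\in[1/L,L].
\]
\end{definition}

Unless stated otherwise $\|w\|_2=1$; a constant rescaling can be absorbed into $L$. The basic example is $\phi(w\cdot x)$ for a transfer function $\phi$ with slopes (difference quotients) in $[1/L,L]$. Other examples are $\phi(\sum_i w_i g_i(x_i))$, where $\phi$ and the $g_i$ have slopes in $[L^{-1/2},L^{1/2}]$, and bounded-depth leaky-ReLU networks of any width in which the weights leaving each input share a sign and all later weights are nonnegative.

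Let $U$ be the uniform distribution on $[-1,1]$, or on $\{-1,1\}$ when we discuss Boolean inputs. A law is \emph{$B$-flat} if its density with respect to $U$ lies in $[1/B,B]$.

\begin{definition}[Inputs]\label{def:regular}
The distribution $\D$ is \emph{$(B,q)$-regular} if $[n]$ can be partitioned into $q$ classes such that, conditioned on the coordinates outside any class, the law of that class is a mixture of products of $B$-flat laws.
\end{definition}

With $q=1$ this covers every product of $B$-flat laws, identical or not, and every mixture of such products. By coloring the graph, it also covers every Markov random field of degree less than $q$ whose single-site conditional laws are $B$-flat. No high-temperature condition is imposed.

\begin{definition}[Noise]
Let $\nu$ be a known law with $\int e^{su}\,d\nu(u)\le e^{\sigma^2s^2/2}$ for all real $s$. The noise is \emph{$B$-close to $\nu$} if, for every $x$, the conditional law of $\eta$ given $x$ has a density with respect to $\nu$ that lies in $[1/B,B]$.
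\end{definition}

\paragraph{The testing problem.} As in \cite{CDS20}, let $\dist(w,k)=\min\{\|w-v\|_2/\|w\|_2: v\text{ is $k$-sparse}\}$. An \emph{$\eps$-tester for $k$-sparsity} must accept with probability $9/10$ if $w$ is $k$-sparse, and reject with probability $9/10$ if $\dist(w,k)\ge\eps$. The first case says exactly that $f$ is a $k$-junta. For i.i.d.\ inputs, $\dist(w,k)$ is within constant factors of the $L^2(\D)$ distance from $f$ to the nearest $k$-junta (Fact~\ref{fact:junta}).

\subsection{Our algorithmic results}

\begin{theorem}[Main result]\label{thm:main}
Fix $L,B,q$ and $\nu$. For every $k\ge1$ and $\eps\in(0,1]$ there is an $\eps$-tester for $k$-sparsity that works for every $n$, every $L$-quasilinear $f$, every $(B,q)$-regular distribution on $[-1,1]^n$, and every noise that is $B$-close to $\nu$. It uses
\[
m=\exp\Big(k\cdot(2/\eps)^{O(\min\{k,\,1/\eps^2\})}\Big)
\]
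samples, which is $2^{O(k)}$ for fixed $\eps$. It reads only the labels and performs $O(m)$ real operations.
\end{theorem}

The tester is not told $\D$, the partition into classes, or the form of $f$. There is no gap between the sparsity levels in the two cases. The lower bounds of \cite{CDS20} for non-identical coordinates and unknown noise use Poisson variables, which lie outside our model. Theorem~\ref{thm:main} shows that those obstructions are not universal. Remarks~\ref{rem:sigma} and~\ref{rem:relu} extend it to an unknown noise level (for $\ell_1$-bounded weights) and to the ReLU transfer function.

On the Boolean cube we get a better dependence on $\eps$.

\begin{theorem}[Boolean inputs]\label{thm:cube}
Fix $L,B,q$ and $\nu$, and let $f$ be $L$-quasilinear on $\{-1,1\}^n$. Each of the following can be done with $\exp(O(k/\eps^2))$ samples.
\begin{enumerate}
\item If $\D$ is uniform and the noise is independent with law $\nu$, one can $\eps$-test $k$-sparsity.
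\item If $\D$ is an unknown $(B,q)$-regular distribution, such as a bounded-degree Ising model with bounded parameters, and the noise is $B$-close to $\nu$, one can distinguish $k$-sparse $w$ from $\dist(w,Ck)\ge\eps$. Here $C$ depends only on $B$ and $q$.
\end{enumerate}
\end{theorem}

Which other input distributions work? The answer is stated in terms of the following quantity, which we call the \emph{profile} of a random variable $Z$:
\[
R_Z(t)=\log\frac{\E\, e^{2tZ}}{(\E\, e^{tZ})^2}.
\]

\begin{definition}\label{def:soft}
Let $X$ be a non-constant subgaussian random variable, and put $\bar r(u)=R_X(u)+R_X(-u)$. We call $X$ \emph{soft} if there is $A>1$ such that $\bar r(Au)\ge2\bar r(u)$ for all $u>0$. Otherwise $X$ is \emph{sharp}.
\end{definition}

A bounded $X$ is sharp if it has mass at least $\exp(-\delta^{-o(1)})$ within $\delta$ of each endpoint of its support. This includes finitely supported, uniform, Beta and truncated Gaussian laws. The densities proportional to $e^{-|u|^p}$ for $p\ge2$, and the bump $e^{-1/(1-u^2)}$ on $(-1,1)$, are soft. These examples are checked in Section~\ref{sec:sharp}.

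\begin{theorem}[Sharp distributions]\label{thm:sharp}
Let $X$ be sharp, let $\D=X^n$, and let the noise be independent with law $\nu$. For all $L,k,\eps$, there is an $\eps$-tester for $k$-sparsity of $L$-quasilinear functions whose sample complexity does not depend on $n$.
\end{theorem}

If the transfer function is known, no condition on the edges of $X$ is needed. The next theorem answers the question of \cite{CDS20} about the logistic and probit functions, in the tolerant form used there. Its proof is by compactness and gives no explicit bound.

\begin{theorem}[Known transfer functions]\label{thm:known}
Let $X$ be non-Gaussian, with mean zero and finite moments of all orders, and let $\D=X^n$. Let $\phi$ be a known function that is bounded, continuous and strictly increasing, and let $\eta$ be independent noise with any known law. Suppose that $y=\phi(w\cdot x)+\eta$ with $1/C\le\|w\|_2\le C$. Then $\dist(w,k)$ can be estimated to within $\pm\eps$, with probability $9/10$, from a number of samples that does not depend on $n$.
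\end{theorem}

\subsection{Lower bounds: optimality of our algorithmic results}

All our lower bounds hold in the most favorable version of the model. The inputs are i.i.d.\ from a known law $X$, the noise is exactly $N(0,1)$, and $f(x)=\phi(w\cdot x)$, where $\phi$ is unknown, has slopes in $[1/L,L]$, and satisfies $\phi(0)=0$. We call this the \emph{unknown-link model}. In the statements below $L$ is a sufficiently large constant, and $n\ge\max\{k^3,n_0\}$. The constants $L$, $n_0$, and those in $\Omega(\cdot)$ depend only on $X$. The tester sees the full pairs $(x,y)$.

\begin{theorem}[$X$ cannot be soft]\label{thm:soft}
If $X$ is soft and log-concave, then for every $k\ge2$, any $0.99$-tester for $k$-sparsity in the unknown-link model needs $\Omega(k\log n)$ samples.
\end{theorem}

Thus, \emph{among subgaussian log-concave laws, dimension-free testing with an unknown transfer function is possible exactly for the sharp ones.} For the others, testing costs as much as sparse recovery does in the linear model. This contrasts with \cite{CDS20}, where the Gaussian is the only exception.

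\begin{theorem}[The dependence on $k$ is exponential]\label{thm:exp}
Let $X$ be uniform on $[-1,1]$ or on $\{-1,1\}$, and fix $0<\eps\le0.99$. The sample complexity of $\eps$-testing $k$-sparsity in the unknown-link model is
\[
\min\big\{2^{\Theta(k)},\ \Theta(k\log n)\big\},
\]
where the constants in the upper bound may also depend on $\eps$ and $L$.
\end{theorem}

Finally, the bound in Theorem~\ref{thm:main} becomes doubly exponential as $\eps\to0$. This too is unavoidable.

\begin{theorem}[A double exponential is needed]\label{thm:double}
Let $X$ be uniform on $[-1,1]$ and let $\eps=1/\sqrt{k+1}$. Any $\eps$-tester for $k$-sparsity in the unknown-link model needs $\Omega(\min\{\exp(2^{\Omega(k)}),\,k\log n\})$ samples.
\end{theorem}

For this $\eps$, Theorem~\ref{thm:main} gives the upper bound $\exp(2^{O(k\log k)})$.

\subsection{Related work}

The closest work is \cite{CDS20}. For linear functions it gives a tester with about $(k/\eps)^{O(k)}$ samples under distributions such as the uniform ones, and a tower-type bound for general bounded $X$. The paper \cite{BDNSW25} treats multilinear polynomials under a known, finitely supported i.i.d.\ law. It shows that a gap between the two sparsity levels is necessary in general, and identifies that gap. Its first tester looks for unusually large labels through high moments, and so shares with ours the idea of examining extremes. Sparsity testing for real functions with queries is studied in \cite{ABGS26}, and sparsity testing in linear regression with Gaussian inputs in \cite{CV21}.

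Learning with an unknown monotone transfer function is a well-studied problem; see for example \cite{KS09}. Inference from the marginal law of the labels is studied under the names uncoupled and unlinked regression \cite{RW19,BSS25}. There the aim is to estimate a regression function or vector, using the distribution of the inputs.

It is classical that the volume of the set where a fixed function is near its maximum reflects the dimension of its domain. This is used in extreme value theory \cite{dH81} and in singular learning theory \cite{Wat09}, and it is the intuition behind Theorem~\ref{thm:main}. Those statements are asymptotic for a fixed function. A tester needs one finite scale that works for all $n$ and $f$, including functions with so many small weights that no sample ever comes near the maximum. The empirical profile is a transform of the effective sample size used in importance sampling \cite{KLW94}.

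\section{Our techniques and a more detailed overview of our results}

\subsection{Our algorithmic techniques: analysis based on the profile}

Like a cumulant, the profile is additive over independent summands. Unlike a cumulant, it is monotone: making an increasing function of one variable steeper can only increase its profile. We combine the two properties to show that, for independent coordinates and any quasilinear $f$,
\begin{equation}\label{eq:sandwich}
\sum_i R_{x_i}(tw_i/L)\ \le\ R_{f(x)}(t)\ \le\ \sum_i R_{x_i}(Ltw_i).
\end{equation}
This is our substitute for \eqref{eq:cum}. The nonlinearity costs only a constant factor in the argument $t$.

For a uniform coordinate, $R_{x_i}(u)=\log u+O(1)$ when $u$ is large. So a constant factor in $t$ changes the contribution of a coordinate by $O(1)$, and so does a bounded change of its density. Hence a $k$-sparse function has profile at most $k\log t+O(k)$, and none of the unknown parts of the model affects the coefficient $k$. If $w$ is far from $k$-sparse, there are two possibilities. Either more than $k$ weights are sizable, and the coefficient of $\log t$ exceeds $k$. Or the small weights carry substantial mass, and they contribute a term that is quadratic in $t$ over a long range. One value of $t$ exposes both cases.

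Dependence creates a further difficulty. When $w$ is dense, $\E e^{ty}$ may be dominated by events that are too rare to appear in any sample of size independent of $n$, so the profile cannot be estimated. We show that the empirical profile still satisfies the \emph{lower} bound that soundness requires (Lemma~\ref{lem:onesided}).

\subsection{Our lower bounds and lower bound techniques}

The key fact is a converse to \eqref{eq:sandwich}. For symmetric log-concave laws, the profile up to rescaling of $t$ is a complete invariant under bi-Lipschitz maps (Lemma~\ref{lem:complete} and Fact~\ref{fact:transport}). If the profiles of two laws are interlaced, then a bi-Lipschitz map carries one law to the other. If they are interlaced only up to height $s$, the map works outside a set of probability about $e^{-s}$. This yields sparse and dense functions with the same, or nearly the same, label distribution. A second moment calculation then shows that the points $x$ are of no help until there are $\Omega(k\log n)$ of them.

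\subsection{Directions for future work}

We do not know the optimal joint dependence on $k$ and $\eps$. We also do not know whether $\exp(\mathrm{poly}(k/\eps))$ samples suffice in Theorem~\ref{thm:known} for the logistic function and uniform inputs. Our characterization covers subgaussian log-concave laws; for irregular laws, invariants finer than the profile may matter.

\subsection{Notational conventions}

Logarithms are natural. We write $R_f$ for $R_{f(x)}$, $R_\nu$ for the profile of a variable with law $\nu$, and $R_{Z|H}$ for the profile of the conditional law of $Z$ given $H$. For $I\subseteq[n]$ we write $x_I$ and $x_{-I}$ for the coordinates in and outside $I$. In the analysis of our algorithms we assume that $|w_1|\ge|w_2|\ge\cdots$, padding with zeros if necessary, so that $\dist(w,k)^2=\sum_{i>k}w_i^2$.

\section{Preliminaries: facts about the profile}

\begin{fact}\label{fact:basic}
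For random variables with finite exponential moments:
\begin{enumerate}
\item $R_{aZ+b}(t)=R_Z(at)$, and $R_{Z+Z'}=R_Z+R_{Z'}$ if $Z$ and $Z'$ are independent.
\item $R_Z$ is nonnegative, and it is nondecreasing on $[0,\infty)$.
\item If $\E e^{sZ}$ and $\E e^{sZ'}$ are within a factor $B$ for $s\in\{t,2t\}$, then $|R_Z(t)-R_{Z'}(t)|\le3\log B$.
\item If $\E e^{s(Z-\E Z)}\le e^{\sigma^2s^2/2}$ for all $s$, then $R_Z(t)\le2\sigma^2t^2$.
\end{enumerate}
\end{fact}

Item 2 follows from convexity of $\log\E e^{tZ}$, item 4 from Jensen's inequality, and the others are immediate. Direct computation gives the profiles of the uniform laws on $\{-1,1\}$ and on $[-1,1]$:
\[
r_\pm(u)=\log(1+\tanh^2u),\qquad r(u)=\log(u\coth u).
\]
For $u>0$ we have the elementary bounds
\begin{equation}\label{eq:r}
\log u\le r(u)\le\log(1+u),\qquad \tfrac14\min\{u^2,1\}\le r(u)\le\tfrac13u^2 .
\end{equation}

\begin{fact}\label{fact:flat}
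If $X$ is $B$-flat, then $\min\{u^2,1\}/(400B)\le R_X(u)\le2u^2$ for all real $u$.
\end{fact}

\begin{proof}
The upper bound follows from Hoeffding's lemma and Fact~\ref{fact:basic}(4). For $|u|\le1$,
\[
e^{R_X(u)}-1=\frac{\Var (e^{uX})}{(\E e^{uX})^2}\ge e^{-4}u^2\,\Var X\ge\frac{u^2}{3e^4B}.
\]
Now use $\log(1+z)\ge z/2$ on $[0,1]$, and monotonicity for $|u|>1$.
\end{proof}

\begin{lemma}[Approximate additivity]\label{lem:sandwich}
Let $x_1,\dots,x_n$ be independent and subgaussian, and let $f$ be $L$-quasilinear with weight vector $w$ of any norm. Then \eqref{eq:sandwich} holds for every real $t$.
\end{lemma}

\begin{proof}
Replacing $f$ by $tf$ and changing the signs of some coordinates, we may assume that $t=1$ and that all $w_i\ge0$.

Consider first one variable $X$. Let $g$ and $h$ be nondecreasing Lipschitz functions, and let $g_\theta=g+\theta h$ for $\theta\in[0,1]$. Write $\E_\theta$ for expectation under the law of $X$ reweighted by $e^{g_\theta}$. Then
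\[
\frac{d}{d\theta}R_{g_\theta(X)}(1)=2\left(\frac{\E_\theta[h\,e^{g_\theta}]}{\E_\theta[e^{g_\theta}]}-\E_\theta[h]\right)\ge0,
\]
because two nondecreasing functions of one variable have nonnegative covariance. It follows that if $g$ has slopes in $[a,b]$ with $a\ge0$, then $R_X(a)\le R_{g(X)}(1)\le R_X(b)$.

For $n$ variables, define $f_1(x_2,\dots,x_n)=\log\E_{x_1}e^{f(x)}$. For every fixed $x_2,\dots,x_n$, the one-variable case gives
\[
e^{R_{x_1}(w_1/L)}\,e^{2f_1}\ \le\ \E_{x_1}e^{2f}\ \le\ e^{R_{x_1}(Lw_1)}\,e^{2f_1}.
\]
Take expectations and use $\E e^{f}=\E e^{f_1}$. This shows that $R_f(1)-R_{f_1}(1)$ lies between $R_{x_1}(w_1/L)$ and $R_{x_1}(Lw_1)$. If a change in coordinate $i\ge2$ changes $f$ by an amount in $[\alpha,\beta]$ for every $x_1$, then it changes $f_1$ by an amount in $[\alpha,\beta]$. So $f_1$ is $L$-quasilinear with weights $(w_2,\dots,w_n)$, and the lemma follows by induction.
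\end{proof}

\begin{fact}\label{fact:junta}
Under $X^n$, the $L^2$ distance from an $L$-quasilinear $f$ to the nearest $k$-junta is within a factor $L$ of $\sqrt{\Var X}\cdot\dist(w,k)$.
\end{fact}

\begin{proof}
The squared distance from $f$ to the functions of $x_I$ is $\E\,\Var(f\mid x_I)$. Fix $x_I$. By the Efron--Stein inequality, the variance of $f$ is at most $L^2\,\Var X\sum_{i\notin I}w_i^2$. By orthogonality it is at least $\sum_{i\notin I}\Var_{x_i}\E[f\mid x_I,x_i]$, which is at least $L^{-2}\,\Var X\sum_{i\notin I}w_i^2$.
\end{proof}

\section{Estimating the profile from the labels}

Given independent labels $y_1,\dots,y_m$, the \emph{empirical profile} is
\[
\widehat R(t)=\log\frac{m\sum_j e^{2ty_j}}{\big(\sum_j e^{ty_j}\big)^2}.
\]

\begin{lemma}\label{lem:twosided}
Suppose that $R_y(2t)\le\log K$, and let $\delta\in(0,1]$. Then with $m=O(K/\delta^2)$ labels, or any larger number, $|\widehat R(t)-R_y(t)|\le\delta$ with probability $0.99$.
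\end{lemma}

\begin{proof}
By monotonicity $R_y(t)\le\log K$ as well. So each of $e^{ty}$ and $e^{2ty}$ has variance at most $K$ times its squared mean. Apply Chebyshev's inequality to the two empirical means.
\end{proof}

The next lemma handles mixtures whose components may be shifted by arbitrary amounts.

\begin{lemma}\label{lem:onesided}
Let $H$ be a random variable, not observed by the algorithm, such that almost surely $R_{y|H}(t)\ge\beta$ and $R_{y|H}(2t)\le\log K$. If $m\ge401K^2$, then $\widehat R(t)\ge\beta-7$ with probability at least $0.94$.
\end{lemma}

\begin{proof}
Condition on the values of $H$ in all $m$ samples. The variables $V_j=e^{ty_j}$ are then independent. With $v_j=\E V_j^2$, they satisfy $\E V_j\le e^{-\beta/2}\sqrt{v_j}$ and $\E V_j^4\le Kv_j^2$. Reorder them so that $v_1\ge v_2\ge\cdots$, and let $J=\lceil400K\rceil$. Monotonicity gives $e^\beta\le K$, so $J/m\le e^{-\beta}$. Define
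\[
N=\sum_jV_j^2,\qquad N'=\sum_j\min\{1,v_J/v_j\}\,V_j^2\le N,\qquad \mu=\E N'=\sum_j\min\{v_j,v_J\}.
\]
Since $\mu\ge Jv_J$, we have $\Var N'\le Kv_J\mu\le\mu^2/400$. Hence $N\ge\mu/2$ with probability $0.99$. Also $\E\sum_{j>J}V_j\le e^{-\beta/2}\sqrt{m\mu}$ by Cauchy--Schwarz, and with probability $0.95$ the sum is at most $20$ times this bound. When both events hold, Cauchy--Schwarz applied to the first $J$ terms gives
\[
\sum_jV_j\le\sqrt{JN}+20e^{-\beta/2}\sqrt{2mN}\le30e^{-\beta/2}\sqrt{mN}.
\]
Therefore $\widehat R(t)\ge\beta-\log900\ge\beta-7$.
\end{proof}

\section{General testing algorithm: proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section, constants may depend on $L,B,q$ and $\sigma$. Put $a=\log(2LB^3)$ and $\Delta=6\log B+9$. Let $c$ be a small constant and $C$ a large one. The algorithm is as follows.

\begin{enumerate}
\item Set $\gamma=\lceil\eps^2k/2\rceil/k$ and $\rho=c\eps^3$, and define $T$, $t$, $\theta$ by
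\[
\log T=\frac{2\log(1/\rho)+3a+\Delta}{\gamma},\qquad t=T\sqrt k,\qquad\theta=k(\log T+a).
\]
\item Draw $m=\lceil e^{Ct^2}\rceil$ samples and compute $\widehat R(t)$ from their labels.
\item Accept if $\widehat R(t)\le R_\nu(t)+\theta+3\log B+1$, and reject otherwise.
\end{enumerate}

Since $\max\{1/k,\eps^2/2\}\le\gamma\le1$, we have $T=(2/\eps)^{O(\min\{k,1/\eps^2\})}$. This gives the stated sample complexity.

The analysis uses two kinds of conditioning. In a \emph{class conditioning}, $H$ consists of the coordinates outside one class of Definition~\ref{def:regular}, together with the identity of the mixture component. Given $H$, the coordinates in the class are independent and $B$-flat. We take $\eta$ to be conditionally independent of $H$ given $x$. In a \emph{small conditioning}, $H=x_{-I}$ for a set $I$ of at most $2k$ coordinates.

An average of $B$-flat laws is $B$-flat. So under $\D$, each coordinate is $B$-flat given all the others, and hence also given any subset of the others. By the chain rule,
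\begin{equation}\label{eq:density}
\text{the law of $x_I$, with or without conditioning on $x_{-I}$, has density in }[B^{-|I|},B^{|I|}]
\end{equation}
with respect to $U^I$.

\begin{lemma}[Separation]\label{lem:sep}
If $w$ is $k$-sparse, then $R_f(t)\le\theta$. If $\dist(w,k)\ge\eps$, then there is a small conditioning or a class conditioning $H$ such that $R_{f|H}(t)\ge\theta+\Delta$ almost surely.
\end{lemma}

We first use the lemma to prove the theorem, and give its proof in Section~\ref{sec:sep}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $x$ and $s$, $\E[e^{s\eta}\mid x]$ is within a factor $B$ of $\int e^{su}d\nu(u)$. By Fact~\ref{fact:basic}(3),
\begin{equation}\label{eq:noise}
|R_{y|H}(s)-R_\nu(s)-R_{f|H}(s)|\le3\log B
\end{equation}
for either kind of conditioning, and also with no conditioning.

Under a class conditioning, Lemma~\ref{lem:sandwich} and Fact~\ref{fact:flat} give $R_{f|H}(2t)\le8L^2t^2$. By \eqref{eq:density} and Fact~\ref{fact:basic}(3), the same bound plus $6k\log B$ holds under a small conditioning. It also holds with no conditioning if $w$ is $k$-sparse. Since $R_\nu(2t)\le8\sigma^2t^2$ and $k\le t^2$, in each of these cases the profile of $y$ at $2t$ is $O(t^2)$. So for large $C$, the sample is large enough for Lemmas~\ref{lem:twosided} and~\ref{lem:onesided}.

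If $w$ is $k$-sparse, then Lemmas~\ref{lem:sep} and~\ref{lem:twosided} with \eqref{eq:noise} give $\widehat R(t)\le R_\nu(t)+\theta+3\log B+0.1$ with probability $0.99$. The algorithm then accepts. If $\dist(w,k)\ge\eps$, then Lemmas~\ref{lem:sep} and~\ref{lem:onesided} with \eqref{eq:noise} give
\[
\widehat R(t)\ge R_\nu(t)+\theta+\Delta-3\log B-7=R_\nu(t)+\theta+3\log B+2
\]
with probability $0.94$. The algorithm then rejects.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sep}}\label{sec:sep}

Suppose that $w$ is $k$-sparse, so that $\|w\|_1\le\sqrt k$. Use \eqref{eq:density} to pass to the uniform law, and then apply Lemma~\ref{lem:sandwich}, \eqref{eq:r} and concavity:
\[
R_f(t)\le\sum_{i\le k}\log(1+Lt|w_i|)+3k\log B\le k\log(1+LT)+3k\log B\le\theta.
\]

Now suppose that $\dist(w,k)\ge\eps$. Let $k'=(1+\gamma)k$, which is an integer at most $2k$.

\medskip\noindent\emph{Case 1: $|w_{k'}|\ge\rho/\sqrt k$.} Condition on all coordinates outside $[k']$. By \eqref{eq:density}, Lemma~\ref{lem:sandwich} and \eqref{eq:r},
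\begin{align*}
R_{f|H}(t)&\ge k'\big(\log(T\rho/L)-3\log B\big)\\
&\ge k\log T+\gamma k\log T-2k\big(\log(1/\rho)+a\big)\ =\ \theta+k\Delta .
\end{align*}

\noindent\emph{Case 2: $|w_{k'}|<\rho/\sqrt k$.} There are fewer than $\eps^2k/2$ indices $i$ with $k<i<k'$, and each has $w_i^2\le1/k$. Hence $\sum_{i\ge k'}w_i^2\ge\eps^2/2$. Some class therefore contains a set $I$ of indices $i\ge k'$ with $\sum_{i\in I}w_i^2\ge\eps^2/(2q)$. Take the class conditioning for this class. We have $T\ge L/\rho$, so $t|w_i|/L\ge\sqrt k|w_i|/\rho$, and the right side is less than $1$ for $i\in I$. By Lemma~\ref{lem:sandwich} and Fact~\ref{fact:flat},
\[
R_{f|H}(t)\ge\frac1{400B}\sum_{i\in I}\frac{kw_i^2}{\rho^2}\ge\frac{k}{800Bq\,c^2\eps^4}.
\]
On the other hand,
\[
\theta+\Delta\le2k\log T\le\frac{4k}{\eps^2}\big(2\log(1/c)+6\log(1/\eps)+3a+\Delta\big).
\]
If $c$ is small enough, the first bound exceeds the second for every $\eps\in(0,1]$. \qed

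\begin{remark}[Unknown noise level]\label{rem:sigma}
Suppose that $\nu=N(0,\sigma^2)$, that only an upper bound on $\sigma$ is known, and that $\|w\|_1\le\Lambda$. The proof tolerates an error of $1/2$ in $R_\nu(t)=\sigma^2t^2$. The range of $f$ has length at most $2L\Lambda$, so $R_y(s)=\sigma^2s^2+O(\Lambda s)$ for $s\ge1$. If $s$ is a large constant times $\Lambda t^2$, then by Lemma~\ref{lem:twosided}, $(t/s)^2\widehat R(s)$ estimates $R_\nu(t)$ well enough. So $\exp(O(\Lambda^2t^4))$ samples suffice.
\end{remark}

\begin{remark}[ReLU]\label{rem:relu}
Let $\D$ be a product of $B$-flat laws. Let $y=\max\{f(x),0\}+\eta$, where $\Pr[f(x)\ge0]\ge p$ for a constant $p>0$. For $s>0$ we have $\E e^{sf}\le\E e^{s\max\{f,0\}}\le(1+1/p)\E e^{sf}$, so the truncation changes the profile by $O(1)$. For a product distribution, the proof of Lemma~\ref{lem:sep} bounds $R_f(t)$ with no conditioning, and Lemma~\ref{lem:twosided} applies in both cases. So Theorem~\ref{thm:main} holds here too, after adjusting the additive constants.
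\end{remark}

\section{A more efficient tester for Boolean inputs: proof of Theorem~\ref{thm:cube}}

\paragraph{Part 1.} We have $\tanh^2u\ge u^2/(1+u^2)$, and $\log(1+z)\ge z\log2$ on $[0,1]$. Hence
\[
\frac{u^2}{1+u^2}\log2\le r_\pm(u)\le\log2.
\]
Take $t=L\sqrt{2k+1}/\eps$. If $w$ is $k$-sparse, Lemma~\ref{lem:sandwich} gives $R_f(t)\le k\log2$. Suppose instead that $\dist(w,k)\ge\eps$, and put $u_i=t|w_i|/L$ and $u=u_{k+1}$. The sum $\sum_{i>k}u_i^2$ is at least $u^2$ and at least $2k+1$, so it is at least their average. Lemma~\ref{lem:sandwich} gives
\[
\frac{R_f(t)}{\log2}\ge\frac{ku^2+\sum_{i>k}u_i^2}{1+u^2}\ge\frac{ku^2+u^2/2+k+1/2}{1+u^2}=k+\frac12 .
\]
In both cases $R_y=R_f+R_\nu$ and $R_y(2t)=O(t^2)$. By Lemma~\ref{lem:twosided}, $e^{O(t^2)}$ samples estimate $R_f(t)$ to within $0.1$, which separates the two cases.

\paragraph{Part 2.} Run steps 2 and 3 of the algorithm of Section~\ref{sec:main} with $\theta=k\log(2B^3)$ and $t=L\sqrt{k'}/\eps$, where $k'=k\lceil400Bq(\log(2B^3)+\Delta)\rceil$. It suffices to check the conclusion of Lemma~\ref{lem:sep}. If $w$ is $k$-sparse, then \eqref{eq:density} and Lemma~\ref{lem:sandwich} give $R_f(t)\le\theta$. Suppose that $\dist(w,k')\ge\eps$, and again put $u_i=t|w_i|/L$. If $u_{k'}\ge1$, the first $k'$ terms of $\sum_i\min\{u_i^2,1\}$ add up to $k'$. Otherwise the remaining terms add up to at least $t^2\eps^2/L^2=k'$. Some class contributes at least $k'/q$ to this sum. For that class, $R_{f|H}(t)\ge k'/(400Bq)\ge\theta+\Delta$. \qed

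\section{Testing under sharp distributions: proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The function $\bar r$ is even. It is positive and nondecreasing on $(0,\infty)$, and $\bar r(u)\sim2u^2\,\Var X$ as $u\to0$. With Fact~\ref{fact:basic}(4), this gives constants $c,C>0$ such that
\[
c\min\{u^2,1\}\le\bar r(u)\le Cu^2 .
\]
Put $\bar R_f(t)=R_f(t)+R_f(-t)$. By Lemma~\ref{lem:sandwich},
\[
\sum_i\bar r(tw_i/L)\le\bar R_f(t)\le\sum_i\bar r(Ltw_i).
\]
In particular, if $w$ is $k$-sparse then $\bar R_f(t)\le k\,\bar r(Lt)$ for all $t>0$.

Since $X$ is sharp,
\begin{equation}\label{eq:flatwindow}
\text{for all $A>1$ and $\lambda>1$ there is $u>0$ with }\bar r(Au)<\lambda\bar r(u).
\end{equation}
Otherwise, iterating the reverse inequality would show that $X$ is soft. Taking $\lambda=2$ gives $\bar r(Au)/(Au)^2<2C/A^2$, so $\inf_u\bar r(u)/u^2=0$. We can therefore choose $t_1>0$ with
\[
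k\,\bar r(Lt_1)<c\,\eps^2t_1^2/L^2 .
\]
Let $\tau=\min\{1/2,L/t_1\}$. By \eqref{eq:flatwindow} we can also choose $t_2>0$ with
\[
k\,\bar r(Lt_2)<(k+1)\,\bar r(t_2\tau/L).
\]

Suppose that $\dist(w,k)\ge\eps$. If $|w_{k+1}|\le\tau$, the coordinates $i>k$ give $\bar R_f(t_1)\ge c\eps^2t_1^2/L^2$. Otherwise the first $k+1$ coordinates give $\bar R_f(t_2)\ge(k+1)\bar r(t_2\tau/L)$. So for some $j\in\{1,2\}$, $\bar R_f(t_j)$ exceeds $k\bar r(Lt_j)$ by a positive amount that does not depend on $n$ or $f$. Finally, $R_y=R_f+R_\nu$ and $R_y(\pm2t_j)=O(t_j^2)$. By Lemma~\ref{lem:twosided}, we can estimate both values $\bar R_f(t_j)$ to any fixed accuracy from a number of samples independent of $n$. \qed

\paragraph{The examples.} If $X$ is soft, then $\bar r(u)\ge u^{\Omega(1)}$ for large $u$. If $X$ has upper endpoint $M$, then
\[
R_X(u)\le\log\frac{e^{uM}}{\E e^{uX}}\le1+\log\frac1{\Pr[X\ge M-1/u]}\qquad(u>0),
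\]
and similarly at the lower endpoint. This proves the sufficient condition for sharpness given after Definition~\ref{def:soft}. Conversely, if $\bar r(u)=\Theta(u^\beta)$ as $u\to\infty$ for some $\beta>0$, then $X$ is soft. Laplace's method gives $\beta=p/(p-1)$ for $e^{-|u|^p}$, and $\beta=1/2$ for the bump.

\section{Known transfer functions: proof of Theorem~\ref{thm:known}}

We use two classical results. Marcinkiewicz's theorem \cite{Mar39}, in the form used in \cite{CDS20}, says that a random variable with finite moments and only finitely many nonzero cumulants is Gaussian. Cram\'er's theorem says that if a sum of two independent variables is Gaussian, then both are. Applied to $X-X'$, where $X'$ is an independent copy of $X$, they show that $\kappa_\ell(X)\ne0$ for infinitely many even $\ell$.

Call a vector of any dimension \emph{admissible} if its norm lies in $[1/C,C]$. Let $F_w$ be the distribution function of $\phi(w\cdot x)+\eta$. We claim that there is $\delta>0$ such that, for all admissible $w$ and $w'$,
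\[
\|F_w-F_{w'}\|_\infty\le\delta\quad\Longrightarrow\quad|\dist(w,k)-\dist(w',k)|\le\eps.
\]
The theorem follows from the claim. With $O(1/\delta^2)$ samples, the empirical distribution function of the labels is uniformly within $\delta/2$ of $F_w$ with probability $9/10$. The algorithm outputs $\dist(w',k)$ for any admissible $w'$ such that $F_{w'}$ is also within $\delta/2$ of it.

Suppose that the claim fails, and take violating pairs $(w^{(j)},w'^{(j)})$ with $\delta\to0$. Pass to a subsequence along which $w^{(j)}\cdot x$ converges in law to some $S$, the norm $\|w^{(j)}\|_2$ converges, and for each $i$ the $i$-th largest magnitude in $w^{(j)}$ converges to some $a_i$. Do the same for $w'^{(j)}$, obtaining $S'$ and $a_i'$.

Then $\phi(S)+\eta$ and $\phi(S')+\eta$ have the same law. The characteristic function of $\eta$ is nonzero near $0$, so those of $\phi(S)$ and $\phi(S')$ agree near $0$. They are entire because $\phi$ is bounded, so they agree everywhere. Since $\phi$ is strictly increasing, $S$ and $S'$ have the same law.

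By the Marcinkiewicz--Zygmund inequality, each moment of $w\cdot x$ is bounded uniformly over admissible $w$. So moments and cumulants converge along both sequences. The second cumulants show that the two norms have the same limit. The $i$-th largest magnitude is at most $C/\sqrt i$, so dominated convergence gives $\kappa_\ell(S)=\kappa_\ell(X)\sum_ia_i^\ell$ for even $\ell\ge4$, and likewise for $S'$. Hence $\sum_ia_i^\ell=\sum_i(a_i')^\ell$ for infinitely many $\ell$. Taking $\ell$-th roots gives $a_1=a_1'$. Removing these terms and repeating gives $a_i=a_i'$ for all $i$. Since $\dist(w,k)$ is a continuous function of $\|w\|_2$ and the $k$ largest magnitudes, the two distances have the same limit. This is a contradiction. \qed

\section{Two tools for the lower bounds}

\subsection{The profile determines a log-concave law up to bi-Lipschitz maps}

Let $S$ be symmetric, with a density $p$ that is positive on the interior of an interval and zero outside it. For $s\ge\log2$, let $z_S(s)\ge0$ be the point with $\Pr[S>z_S(s)]=e^{-s}$. We call $s$ the \emph{level} of this point. The \emph{hazard rate} at level $s$ is
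\[
h_S(s)=e^s\,p(z_S(s))=1/z_S'(s).
\]
The next fact is a form of an observation of Bobkov and Houdr\'e; see \cite[Section 4.3]{Mil18}.

\begin{fact}\label{fact:transport}
Suppose that $h_S(s)/h_{S'}(s)\in[1/A,A]$ for all $s\le s_0$, where $s_0\le\infty$. Let $\phi$ be the odd function that sends $z_S(s)$ to $z_{S'}(s)$ for $s\le s_0$, and continues with slope $1$. Then $\phi$ has slopes in $[1/A,A]$, and the laws of $\phi(S)$ and $S'$ agree on a symmetric interval of probability $1-2e^{-s_0}$.
\end{fact}

Indeed, the derivative of $\phi$ at $z_S(s)$ is $h_S(s)/h_{S'}(s)$.

If $S$ is also log-concave, then so is its tail function, and its density is nonincreasing on $[0,\infty)$. Therefore
\begin{equation}\label{eq:hmono}
h_S(s)\text{ is nondecreasing,\qquad and }e^{-s}h_S(s)\text{ is nonincreasing.}
\end{equation}

\begin{lemma}\label{lem:complete}
Let $S$ and $S'$ be symmetric, log-concave and subgaussian, and let $s\ge\log2$. Suppose that $R_{S'}(t/A)\le R_S(t)$ for every $t>0$ with $R_S(t)\le s+2$. Then $h_S(s)\le224A\,h_{S'}(s)$.
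\end{lemma}

\begin{proof}
Write $z=z_S(s)$, $h=h_S(s)$ and $M(t)=\E e^{tS}$. We first show that
\begin{equation}\label{eq:inverse}
R_S(h/4)\le s+\log3\qquad\text{and}\qquad R_S(2h)\ge s-\log9 .
\end{equation}
Log-concavity of the tail gives $\Pr[S>v]\le e^{-s-h(v-z)}$ for every real $v$.

Let $t=h/4$. Integration by parts gives $\E[e^{2tS};S>z]\le e^{2tz-s}\,h/(h-2t)=2e^{2tz-s}$. Also $\E[e^{2tS};S\le z]\le e^{tz}M(t)$. Since $e^{tz}\le e^sM(t)$, adding these bounds gives $M(2t)\le3e^sM(t)^2$.

Now let $t=2h$. Then
\[
\E[e^{tS};S\le z]\le\int_{-\infty}^zte^{tv}\Pr[S>v]\,dv\le\frac{t}{t-h}\,e^{tz-s}\le2\,\E[e^{tS};S>z].
\]
By Cauchy--Schwarz, $M(t)\le3\,\E[e^{tS};S>z]\le3\sqrt{e^{-s}M(2t)}$. This proves \eqref{eq:inverse}.

Put $s'=s+\log28$. By the hypothesis, and by \eqref{eq:inverse} for $S$ and for $S'$,
\[
R_{S'}\big(h/(4A)\big)\le R_S(h/4)\le s+\log3<s'-\log9\le R_{S'}\big(2h_{S'}(s')\big).
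\]
Since $R_{S'}$ is nondecreasing, $h\le8A\,h_{S'}(s')$. Finally, $h_{S'}(s')\le28\,h_{S'}(s)$ by \eqref{eq:hmono}.
\end{proof}

\subsection{From labels to labeled examples}

Fix a subgaussian $X$, and let $G\sim N(0,1)$ be independent of $x$. An \emph{$(A,\delta)$-hard pair} consists of two functions $\phi(w\cdot x)$ and $\phi'(w'\cdot x)$ with the following properties.
\begin{itemize}
\item The unit vectors $w$ and $w'$ have dimension at most $101k$, and their entries have magnitude at most $\sqrt{3/k}$. The variables $w\cdot x$ and $w'\cdot x$ are symmetric.
\item $w$ is $k$-sparse, and $\dist(w',k)\ge\eps$.
\item The transfer functions $\phi$ and $\phi'$ are odd, with slopes in $[1/A,A]$.
\item For every $\lambda\in(0,1]$, the laws of $\lambda\phi(w\cdot x)+G$ and $\lambda\phi'(w'\cdot x)+G$ are within total variation distance $\delta$.
\end{itemize}

\begin{lemma}\label{lem:hide}
Suppose that an $(A,\delta)$-hard pair exists. Then any $\eps$-tester for $k$-sparsity in the unknown-link model, with $L\ge C_XA^2$ and $n\ge\max\{k^3,n_0\}$, needs $\Omega(\min\{1/\delta,\,k\log n\})$ samples.
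\end{lemma}

\begin{proof}
We use the second moment method, as is standard for sparse regression \cite{ITV10}. Let $N$ be the dimension of $w$. Put $f(x)=(c/A)\,\phi(w\cdot x)$ on $\R^N$, and define $f'$ from $\phi'$ and $w'$ in the same way. Then $\E f=0$ and $|f|\le c|w\cdot x|$. We choose $c=c(X)\le1$ small enough that $\E e^{4f^2}\le2$, and likewise for $f'$.

Take $N$ disjoint groups of $P=\lfloor n/N\rfloor$ coordinates each. Choose $\pi(i)$ uniformly from group $i$, independently for each $i$, and let the target function be $f(x_{\pi(1)},\dots,x_{\pi(N)})$. Let $\mathbb P$ be the resulting law of $m$ labeled examples. Let $\mathbb Q$ be the law in which the points and the labels have the same distributions as under $\mathbb P$, but are independent.

Let $g$ be the standard normal density and let $p(y)=\E\,g(y-f)$. For two independent choices $\pi,\pi'$, let $J=\{i:\pi(i)=\pi'(i)\}$. Expanding the square of the likelihood ratio gives
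\[
1+\chi^2(\mathbb P\,\|\,\mathbb Q)=\E_J(1+\chi_J)^m,\qquad\chi_J=\int\frac{\Var\big(\E[g(y-f(x))\mid x_J]\big)}{p(y)}\,dy .
\]
Jensen's inequality gives $p(y)=g(y)\,\E e^{yf-f^2/2}\ge g(y)/2$. For real $\alpha,\beta$,
\[
\int\frac{(g(y-\alpha)-g(y-\beta))^2}{g(y)}\,dy=\sum_{d\ge1}\frac{(\alpha^d-\beta^d)^2}{d!}\le(\alpha-\beta)^2e^{2\max\{\alpha^2,\beta^2\}}.
\]
Let $f^{(i)}$ be the value of $f$ after $x_i$ is resampled. The Efron--Stein and Jensen inequalities, followed by Cauchy--Schwarz, give
\[
\chi_J\le\sum_{i\in J}\E\Big[(f-f^{(i)})^2e^{2\max\{f^2,(f^{(i)})^2\}}\Big]\le2\sqrt{\E(X-X')^4}\,\sum_{i\in J}w_i^2\le\frac{C|J|}{k},
\]
where $X'$ is an independent copy of $X$ and $C=C(X)$. Each $i$ lies in $J$ independently with probability $1/P$. Hence for $m\le k\log n/(6C)$,
\[
1+\chi^2(\mathbb P\,\|\,\mathbb Q)\le\big(1+e^{Cm/k}/P\big)^N\le\exp\big(O(k^2n^{-5/6})\big)=1+O(n^{-1/6}).
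\]
The same holds for the laws $\mathbb P'$ and $\mathbb Q'$ built from $f'$. The total variation distance between $\mathbb Q$ and $\mathbb Q'$ is at most $m\delta$. So that between $\mathbb P$ and $\mathbb P'$ is at most $m\delta+O(n^{-1/12})$, whereas a tester requires it to be at least $0.8$.
\end{proof}

\begin{remark}[The lower bound on the slopes is needed]
The indistinguishability argument uses only that the transfer functions are odd and Lipschitz. Let $X$ be uniform on $[-1,1]$ and take $\phi=2F-1$, where $F$ is the distribution function of $w\cdot x$. This $\phi$ is $O(1)$-Lipschitz, since a log-concave density of variance $1/3$ is bounded by an absolute constant. But $\phi(w\cdot x)$ is uniform on $[-1,1]$ for every $w$. So if $\phi$ is only assumed monotone and Lipschitz, $\Omega(k\log n)$ samples are needed.
\end{remark}

\section{Proof of Theorem~\ref{thm:soft}: a lower bound for soft distributions}

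Let $b=\lfloor k/2\rfloor\ge k/3$, and define
\[
S=\frac1{\sqrt{2b}}\sum_{j\le b}(x_{2j-1}-x_{2j}),\qquad S'=\frac1{\sqrt{200b}}\sum_{j\le100b}(x_{2j-1}-x_{2j}).
\]
Both variables are symmetric and log-concave. The weight vector of $S$ is $k$-sparse. That of $S'$ has $\dist(w',k)^2=1-k/(200b)\ge0.985>0.99^2$. The profiles are
\[
R_S(t)=b\,\bar r\big(t/\sqrt{2b}\big),\qquad R_{S'}(t)=100b\,\bar r\big(t/(10\sqrt{2b})\big).
\]
Clearly $R_S(t/10)\le R_{S'}(t)$. Let $A$ be as in Definition~\ref{def:soft}. Since $2^7>100$, we also have $R_{S'}(t/A^7)\le R_S(t)$ for all $t>0$.

By Lemma~\ref{lem:complete}, the hazard rates of $S$ and $S'$ agree at all levels up to a factor that depends only on $X$. Fact~\ref{fact:transport} gives an odd bi-Lipschitz $\phi$ such that $\phi(S)$ and $S'$ have the same law. This is a hard pair with $\delta=0$, and Lemma~\ref{lem:hide} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:exp}: the dependence on $k$ is exponential}

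For the lower bounds we may assume that $k$ is large. By Lemma~\ref{lem:hide}, it suffices to give an $(O(1),2^{-\Omega(k)})$-hard pair with $\eps=0.99$.

\subsection{The lower bound for $[-1,1]$}

Let $S_j=(x_1+\dots+x_j)/\sqrt j$, so that $R_{S_j}(t)=j\,r(t/\sqrt j)$. By \eqref{eq:r},
\[
\tfrac14\min\{t^2,j\}\le R_{S_j}(t)\le\tfrac13t^2 .
\]
Hence for $j,j'\in\{k,100k\}$ we have $R_{S_{j'}}(t/2)\le R_{S_j}(t)$ whenever $R_{S_j}(t)<k/4$. By Lemma~\ref{lem:complete}, the hazard rates of $S_k$ and $S_{100k}$ agree up to an absolute constant at levels $s\le k/5$. Fact~\ref{fact:transport} gives $\phi$ such that the law of $\phi(S_k)$ is within total variation distance $2e^{-k/5}$ of that of $S_{100k}$. This is the required pair.

\subsection{The lower bound for $\{-1,1\}$}

Let $V$ be uniform on $[-1,1]$ and independent of $x$, and let $W_j=(x_1+\dots+x_j+V)/\sqrt j$. We claim that for large $j$,
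\begin{equation}\label{eq:binom}
h_{W_j}(s)=\Theta(\sqrt s)\qquad\text{for }\log2\le s\le j/10 .
\end{equation}
For $i\equiv j\pmod2$, let $p_i=\Pr[x_1+\dots+x_j=i]$. The density of $\sqrt j\,W_j$ on $(i-1,i+1)$ is $p_i/2$. The ratio $p_{i+2}/p_i=(j-i)/(j+i+2)$ decreases with $i$, and it equals $\exp(-\Theta((i+1)/j))$ for $0\le i\le3j/4$. So for $0\le i\le j/2$ we have $p_i=\Theta(j^{-1/2})\,e^{-\Theta(i^2/j)}$, and both $\sum_{i'\ge i}p_{i'}$ and $\sum_{i'>i}p_{i'}$ are $\Theta(p_i\,j/(i+\sqrt j))$. A nonnegative point of $(i-1,i+1)$ therefore has level $\Theta(1+i^2/j)$, and the corresponding hazard rate of $W_j$ is $\Theta(1+i/\sqrt j)$. By Hoeffding's inequality these points cover all levels up to $j/10$. This proves \eqref{eq:binom}.

Let $b=\lfloor k/2\rfloor$. By \eqref{eq:binom} and Fact~\ref{fact:transport}, there is an odd $\phi$, with slopes $\Theta(1)$, such that the law of $\phi(W_b)$ is within total variation distance $2e^{-b/10}$ of that of $W_{200b}$.

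In both sums, replace $V$ by $\sum_{i=1}^b2^{-i}x_i'$, where the $x_i'$ are $b$ new Boolean coordinates. This sum can be coupled with $V$ so that the two differ by at most $2^{-b}$. After Gaussian noise is added, the replacement changes each law by $O(2^{-b})$ in total variation. The first function now has $2b\le k$ variables. The weight vector of the second has $\dist(w',k)^2\ge1-k/(200b)\ge0.985$. Both weight vectors have norm in $[1,2]$, so normalizing them changes the slopes by a factor of at most $2$. This is the required pair.

\subsection{The upper bound}

Theorems~\ref{thm:main} and~\ref{thm:cube} give the bound $2^{O(k)}$. The bound $O(k\log n)$ is the usual reduction of testing to learning. Let $\delta=\eps/(4L)$. Consider the functions $\psi(v\cdot x)$, where $v$ is a $k$-sparse unit vector and $\psi$ is $L$-Lipschitz with $\psi(0)=0$. This class has a subset $\mathcal N$ that approximates each member to within $\delta$ on $[-1,1]^n$, with $\log|\mathcal N|=O(k\log n)$. To build it, choose the support of $v$, a $\delta/(2L\sqrt k)$-net for $v$, and a $\delta/2$-net for $\psi$ on $[-\sqrt k,\sqrt k]$.

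For each $g\in\mathcal N$, the variable $y-g(x)$ is subgaussian with parameter $O(L)$. By Bernstein's inequality and a union bound, $O(k\log n)$ samples estimate all the values $\E(y-g(x))^2=1+\E(f-g)^2$ to within $\delta^2$. If $w$ is $k$-sparse, one of these values is at most $1+\delta^2$. If $\dist(w,k)\ge\eps$, then by Fact~\ref{fact:junta} all of them are at least $1+\eps^2/(3L^2)>1+5\delta^2$. \qed

\section{Proof of Theorem~\ref{thm:double}: a double exponential is needed}

We may assume that $k$ is large. Let $S=x_1+\dots+x_k$ and $S'=S+x_{k+1}$. We first transport $S$ to $S'$ except extremely close to the endpoints. We then hide the remaining discrepancy by matching exponentially many moments, using the duality method of \cite{LNS99}; see also \cite{WY20}.

\paragraph{Step 1: transport.} The bounds \eqref{eq:r} give
\[
r(10u)\ge r(u)+\min\{1,r(u)\}\qquad\text{for all }u>0,
\]
as one checks on the four ranges separated by $1/10$, $1/2$ and $1$. So $(k+1)\,r(u)\le k\,r(10u)$ whenever $r(u)\le k$. Hence $R_{S'}(t/10)\le R_S(t)$ whenever $R_S(t)\le k^2$. We also have $R_S\le R_{S'}$ everywhere. Apply Lemma~\ref{lem:complete} and Fact~\ref{fact:transport} with $s_0=k^2/2$. This gives an odd $\psi$ with slopes $\Theta(1)$ such that the law $\mu$ of $\psi(S)$ and the law $\mu'$ of $S'$ agree on an interval of probability $1-2e^{-k^2/2}$.

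For $0\le\delta\le2$ we have
\begin{equation}\label{eq:edge}
\Pr[x_1+\dots+x_j>j-\delta]=(\delta/2)^j/j! .
\end{equation}
So $z_S(s_0)$ is within $e^{-k/3}$ of $k$. Since $\psi$ has slope $1$ beyond that point, both $\mu$ and $\mu'$ are supported in $[-\Lambda,\Lambda]$, where $\Lambda=k+1+e^{-k/3}$.

\paragraph{Step 2: moment matching.} Let $D=\lfloor e^{k/10}\rfloor$. Let $P$ be a polynomial of degree at most $D$ whose maximum magnitude on $[-\Lambda,\Lambda]$ is $1$. By Markov's inequality for polynomials, $|P'|\le D^2/\Lambda$ on this interval. So $|P|\ge1/2$ on a subinterval of length $\Lambda/(2D^2)$, and therefore on an interval of length $e^{-k/5}$ inside the support of $\mu'$. Since $\mu'$ is symmetric and unimodal, this interval has at least the mass of an interval of the same length at the edge of the support. By \eqref{eq:edge} that mass is at least $e^{-k^2/4}$. Thus
\[
\Big|\int P\,d(\mu-\mu')\Big|\le4e^{-k^2/2}\le\frac12\int|P|\,d\mu' .
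\]
By the Hahn--Banach theorem in $L^1(\mu')$, there is a function $\xi$ with $|\xi|\le1/2$ such that $\int P\,d(\mu-\mu')=\int P\xi\,d\mu'$ for every $P$ of degree at most $D$. Since $\mu$ and $\mu'$ are symmetric, we may replace $\xi$ by its even part. Then $\mu''=(1+\xi)\mu'$ is a symmetric probability measure with the same first $D$ moments as $\mu$.

Let $\tilde\psi$ be the odd increasing map that carries $\mu'$ to $\mu''$. For $z>0$, the $\mu'$-tails at $z$ and at $\tilde\psi(z)$ are within a factor of $2$. By \eqref{eq:hmono}, so are the values of the density $p$ of $\mu'$ at these points. The derivative of $\tilde\psi$ at $z$ is $p(z)\big/\big((1+\xi(\tilde\psi(z)))\,p(\tilde\psi(z))\big)$, which therefore lies in $[1/3,4]$. Extend $\tilde\psi$ with slope $1$ outside the support.

\paragraph{Step 3: adding the noise.} Take the two functions $\psi(S)/\sqrt k$ and $\tilde\psi(S')/\sqrt k$. The weight vector of the first is $k$-sparse, and that of the second is at distance $1/\sqrt{k+1}$ from $k$-sparse. Both functions take values in $[-2\sqrt k,2\sqrt k]$, and their first $D$ moments agree. These two facts remain true after multiplication by any $\lambda\in(0,1]$.

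The standard normal density satisfies $g(y-z)=g(y)\sum_jz^j\mathrm{He}_j(y)/j!$, where the Hermite polynomials obey $\E|\mathrm{He}_j(G)|\le\sqrt{j!}$. So the total variation distance between the two label laws is at most
\[
\sum_{j>D}\frac{(2\sqrt k)^j}{\sqrt{j!}}\le\sum_{j>D}\big(2\sqrt{ek/j}\big)^j\le2^{-D}.
\]
We have an $(O(1),2^{-D})$-hard pair, and Lemma~\ref{lem:hide} completes the proof. \qed

\end{document}
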